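\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\fW}{\mathfrak{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ric}{Ric}

\title{Contact orders of distance functions in dimension three:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Gong and Guo \cite{DGG26} characterized, in terms of curvature, the contact order conditions for the distance function of a three dimensional Riemannian manifold. Their proof computes all derivatives of a $2\times 2$ Hessian matrix $W$, and of its determinant, through several recursions.

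We give a short proof that needs none of these derivatives. Dividing by $\det W$ turns the problem into a linear one for $W^{-1}$, and $W^{-1}$ is given by the classical reduction of order formula. One leading Taylor coefficient then yields a rank formula that covers all cases of the theorem at once. As a byproduct we evaluate a non-vanishing minor of the contact order matrix exactly, whose order in the distance parameter was left open in \cite{DGG26}.
\end{abstract}

\section{Introduction}

The following conventions are in force throughout.

\begin{enumerate}
\item $\mc M$ is an analytic Riemannian manifold of dimension three, $\mc R$ is its curvature tensor, and $\gamma$ is a unit speed geodesic. We use any local coordinates in which $\gamma(s)=(0,0,s)$.

\item The number $\epsilon>0$ is small enough that $\gamma([-\epsilon,\epsilon])$ lies in a strongly convex coordinate neighborhood. The symbol $O(\cdot)$ refers to $s\to 0^+$ with $\epsilon$ fixed, unless we say otherwise.

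\item $\mc S$ is the three dimensional space of real symmetric $2\times 2$ matrices, with inner product $\tr(KL)$. A family in $\mc S$ is \emph{simultaneously diagonalizable} (SD) if one rotation conjugates all its members to diagonal matrices.

\item We write $A^{-T}:=(A^{-1})^T$ and
\begin{equation}\label{K0}
K_0:=\frac12\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\text{so that } \tr(K_0L)=L_{12}\ \text{ for } L\in\mc S .
\end{equation}
Every trace-free element of $\mc S$ is conjugate by a rotation to a multiple of $K_0$.
\end{enumerate}

\subsection{Oscillatory integrals and contact orders}

Bourgain \cite{Bou91} discovered that $L^p$ bounds for H\"ormander-type oscillatory integral operators depend on how the Hessian of the phase varies along characteristic curves. The contact order conditions of \cite{DGGZ24} and \cite{CGG25} quantify this variation. They lead to improved bounds for the operators and for the associated Kakeya sets, see also \cite{GLX25}.

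For Carleson--Sj\"olin operators on $\mc M$ the phase is $\dist(\mathbf x,(y,\epsilon))$ with $y\in\R^2$, and the characteristic curves are geodesics. Put $d_s:=\dist(\gamma(s),\cdot)$. Along $\gamma$, the relevant matrix is $W(s)\in\mc S$, where
\begin{equation}\label{defW}
W_{ij}(s):=\partial_{y_i}\partial_{y_j}(d_s-d_0)(y,\epsilon)\big|_{y=0},\qquad |s|<\epsilon .
\end{equation}
It depends on $\epsilon$, it is analytic in $s$, and $W(0)=0$. Let $\fW$ be the $4\times\infty$ matrix whose $j$-th column is
\begin{equation}\label{deffW}
\frac{d^j}{ds^j}\Big|_{s=0}\big(\det W,\ W_{11},\ W_{12},\ W_{22}\big)^T,\qquad j\ge1,
\end{equation}
and let $\fW_k$ consist of its first $k$ columns. The contact order conditions are conditions on the ranks of these matrices.

\subsection{Curvature conditions}

Fix a parallel orthonormal frame $E_1,E_2$ of $(\gamma')^\perp$ along $\gamma$, and define $R(s)\in\mc S$ by
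\begin{equation}
R_{ij}(s):=\langle \mc R(E_i,\gamma')\gamma',E_j\rangle(s).
\end{equation}
In this frame, normal Jacobi fields are the solutions of $J''+RJ=0$.

\begin{definition}[Chaotic curvature, \cite{Sog99}, \cite{DGG26}]
For a parallel unit field $X\perp\gamma'$, let $Y^\perp$ be the component of the vector $\Ric(X)$ orthogonal to $X$ and $\gamma'$. The chaotic curvature condition of order $\le n$ holds at $\gamma(0)$ along $\gamma$ if for each such $X$ there is $0\le m\le n$ with $\nabla^m_{\gamma'}Y^\perp(0)\neq0$.
\end{definition}

The case $n=1$ comes from Sogge's work on Nikodym sets. The next notion comes from the study of convex sets in generic manifolds.

\begin{definition}[Lytchak and Petrunin \cite{LP22}]
The geodesic $\gamma$ is $n$-exceptional if some plane in $T_{\gamma(0)}\mc M$ containing $Z:=\gamma'(0)$ is invariant under all the operators
\begin{equation}\label{jacop}
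v\mapsto(\nabla_Z^m\mc R)(v,Z)Z,\qquad 0\le m\le n-2 .
\end{equation}
\end{definition}

\section{Statement of main results}

Our purpose is to reprove the main theorem of \cite{DGG26}. As in that paper, when the family $\{R(s)\}$ is SD, the entries $R_{11}$ and $R_{22}$ are to be read in a frame that diagonalizes it.

\begin{theorem}[{\cite[Theorem 2.2]{DGG26}}]\label{main}
The following hold for every geodesic $\gamma$.
\begin{enumerate}
\item[(1)] $\rank\fW=2$ for all small $\epsilon$ if and only if $\{R(s)\}$ is SD and $R_{11}\equiv R_{22}$. In that case $\rank\fW_2=2$.

\item[(2)] $\rank\fW=3$ for all small $\epsilon$ if and only if $\{R(s)\}$ is SD and $R_{11}\not\equiv R_{22}$. In that case, for $k\ge3$, we have $\rank\fW_k=3$ if and only if $R_{11}^{(m)}(0)\ne R_{22}^{(m)}(0)$ for some $0\le m\le k-3$.

\item[(3)] $\rank\fW=4$ for all small $\epsilon$ if and only if $\{R(s)\}$ is not SD. For each $k\ge4$, the five conditions below are equivalent:
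\begin{enumerate}
\item[(3.1)] $\rank\fW_k=4$ for all small $\epsilon$;
\item[(3.2)] $\rank\fW_k=4$ for some $\epsilon$;
\item[(3.3)] $\{R(0),R'(0),\dots,R^{(k-3)}(0)\}$ is not SD;
\item[(3.4)] the chaotic curvature condition of order $\le k-3$ holds at $\gamma(0)$ along $\gamma$;
\item[(3.5)] $\gamma$ is not $(k-1)$-exceptional.
\end{enumerate}
\end{enumerate}
\end{theorem}

We obtain it from a single formula. For $k\ge2$ set
\begin{equation}
\mc V_k:=\spn\{I,R(0),R'(0),\dots,R^{(k-3)}(0)\}\subset\mc S,
\end{equation}
with the understanding that $\mc V_2=\R I$.

\begin{theorem}\label{formula}
For every $k\ge2$ and every $\epsilon$,
\begin{equation}\label{rankformula}
\rank\fW_k=1+\dim\mc V_k .
\end{equation}
\end{theorem}

Table \ref{tab} displays the three possibilities.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
$R(0),\dots,R^{(k-3)}(0)$ & $\dim\mc V_k$ & $\rank\fW_k$\\ \hline
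all scalar & 1 & 2\\ \hline
SD, not all scalar & 2 & 3\\ \hline
not SD & 3 & 4\\ \hline
\end{tabular}
\caption{The cases of the rank formula}\label{tab}
\end{table}

Let us compare our argument with the earlier ones. For $k=4$, the implication from (3.3) to (3.1) was proven in \cite{DGGZ24} by expanding a determinant in powers of $\epsilon$. The general proof in \cite[Sections 4 and 5]{DGG26} studies the columns of $\fW$. It uses a reversed Riccati equation and the Cayley--Hamilton theorem to derive recursions for $\partial_s^jW$ and $\partial_s^j\det W$, shows that two sequences of coefficients coincide, and then bounds the rank from above and from below separately.

We study the rows. A relation among the rows of $\fW_k$ is a combination of $\det W$ and the $W_{ij}$ that is $O(s^{k+1})$. After division by $\det W$ it becomes a constant plus a linear function of $W^{-1}$. Up to a constant congruence, $-W^{-1}$ is a primitive of a matrix function that does not involve $\epsilon$. So $\epsilon$ enters only through a change of basis and a constant of integration. This explains why the rank does not depend on $\epsilon$, a feature that \cite{DGG26} singles out as surprising.

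Several ingredients are borrowed. The description of $W$ by Jacobi fields is from \cite{DGGZ24}. Lemma \ref{inverse} is the classical reduction of order for Jacobi tensors, familiar from the theory of manifolds without conjugate points; see Green \cite{Gre58} and Knieper \cite[Section 2]{Kni12}. Encoding a row relation by a trace-free symmetric matrix is an idea of \cite[Subsection 4.3]{DGG26}, and Subsection \ref{dictionary} below is in substance \cite[Subsection 4.4]{DGG26}. Passing from $W$ to $W^{-1}$ amounts to a change of chart for the Jacobi curve of $\gamma$ in the sense of \cite{AZ02}, although we do not use that theory. Our contribution is to replace the recursions by this inversion and Lemma \ref{order}. Apart from textbook Riemannian geometry, everything we use is proven below.

\medskip

The same method gives quantitative information. When $\rank\fW_k=4$, some $4\times4$ minor of $\fW_k$ is nonzero, and \cite[Subsection 4.2]{DGG26} asks for the order in $\epsilon$ of such a minor. Let $B$ be the $2\times2$ matrix solution of
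\begin{equation}\label{defB}
B''+RB=0,\qquad B(0)=0,\qquad B'(0)=I .
\end{equation}

\begin{theorem}\label{minor}
Use the Fermi coordinates given by $E_1,E_2$. Let $0\le p<q$. Suppose that $R^{(m)}(0)\in\R I$ for $m<p$, and $R^{(m)}(0)\in\spn\{I,R^{(p)}(0)\}$ for $m<q$. Then the minor of $\fW$ on the columns $1,2,p+3,q+3$ equals
\begin{equation}\label{minorformula}
-\frac{8\,[R^{(p)}(0),R^{(q)}(0)]_{12}}{(\det B(\epsilon))^{5}},
\end{equation}
where $[\cdot,\cdot]_{12}$ is the $(1,2)$ entry of the commutator.
\end{theorem}

Under (3.3), let $R^{(p)}(0)$ be the first non-scalar derivative, and $R^{(q)}(0)$ the first derivative that does not commute with it. Then $q+3\le k$, and \eqref{minorformula} is asymptotic to a nonzero multiple of $\epsilon^{-10}$ as $\epsilon\to0$.

For $(p,q)=(0,1)$ the hypothesis is empty, so \eqref{minorformula} evaluates $\det\fW_4$ for every metric. If the $j$-th column is multiplied by $\epsilon^{j+1}/j!$ and the first row by $\epsilon$, its leading term becomes $-\frac1{36}[R(0),R'(0)]_{12}\,\epsilon^5$. This is the expression from \cite{DGGZ24} that is quoted in \cite[Section 2]{DGG26}.

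Finally, we record brief proofs of two further results of Dai, Gong and Guo.

\begin{theorem}[{\cite[Theorems 2.1 and 2.7(1)]{DGG26}}]\label{extra}
\leavevmode
\begin{enumerate}
\item[(1)] The first row of $\fW$ lies outside the span of the other three.
\item[(2)] Every point of $\mc M$ is the initial point of a $3$-exceptional geodesic.
\end{enumerate}
\end{theorem}

Sections \ref{sec3} and \ref{sec4} contain the whole proof of Theorem \ref{main}. They do not use Theorems \ref{minor} and \ref{extra}.

\section{Proof of Theorem \ref{main}}\label{sec3}

In this section we assume Theorem \ref{formula}.

\subsection{The statements about ranks}

A family in $\mc S$, together with $I$, fails to span $\mc S$ exactly when it is orthogonal to some nonzero trace-free matrix. By \eqref{K0}, this means that after a rotation all its off-diagonal entries vanish, that is, the family is SD. For a diagonal family, its span with $I$ has dimension one if each member has equal diagonal entries, and dimension two otherwise.

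Apply this to $\{R^{(m)}(0)\}_{0\le m\le k-3}$. The right side of \eqref{rankformula} does not depend on $\epsilon$, so (3.1), (3.2) and (3.3) are equivalent. The assertions about $\fW_2$ and $\fW_k$ in items (1) and (2) follow as well.

Next, let $k\to\infty$. By analyticity, a matrix is orthogonal to every $R^{(m)}(0)$ if and only if it is orthogonal to every $R(s)$. Hence
\begin{equation}
\rank\fW=1+\dim\spn\big(\{I\}\cup\{R(s)\}_s\big).
\end{equation}
The first paragraph, applied to $\{R(s)\}$, now gives the three assertions about $\rank\fW$.

\subsection{The equivalence of the curvature conditions}\label{dictionary}

Given a parallel unit field $X\perp\gamma'$, complete it to a parallel orthonormal frame $X,E,\gamma'$, and put
\begin{equation}
r_X(s):=\langle\mc R(X,\gamma')\gamma',E\rangle(s).
\end{equation}
We show that each of (3.3), (3.4) and (3.5) fails exactly when
\begin{equation}\label{common}
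\text{there is $X$ with } r_X^{(m)}(0)=0\ \text{ for all } 0\le m\le k-3 .
\end{equation}
For (3.3) this is clear, since $r_X$ is the off-diagonal entry of $R$ in the frame $X,E$.

For (3.4), the antisymmetries of $\mc R$ remove the terms $e=X$ and $e=E$ from
\begin{equation}\label{ricci}
\Ric(X,E)=\sum_{e\in\{X,E,\gamma'\}}\langle\mc R(X,e)e,E\rangle=r_X .
\end{equation}
Thus $Y^\perp=r_XE$ and $\nabla^m_{\gamma'}Y^\perp=r_X^{(m)}E$.

For (3.5), every plane containing $Z$ has the form $\spn\{Z,X(0)\}$. The $m$-th operator in \eqref{jacop} annihilates $Z$. Since the frame is parallel, it sends $X(0)$ to a vector whose $E(0)$-component is $r_X^{(m)}(0)$. So it preserves the plane if and only if $r_X^{(m)}(0)=0$. This completes the deduction of Theorem \ref{main}.

\section{Proof of Theorem \ref{formula}}\label{sec4}

\subsection{Preliminary calculations}

We use the following standard fact, see for example \cite[Chapters 6 and 11]{Lee18}. Let $0\le s<\epsilon$. At $\gamma(\epsilon)$, the gradient of $d_s$ is $\gamma'(\epsilon)$, and the covariant Hessian of $d_s$ annihilates $\gamma'(\epsilon)$. The matrix $S(s)$ of this Hessian in the frame $E_1,E_2$ satisfies
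\begin{equation}\label{hessian}
S(s)J(\epsilon)=J'(\epsilon)\quad\text{whenever } J''+RJ=0 \text{ and } J(s)=0 .
\end{equation}

Let $B$ be as in \eqref{defB} and set $G:=B^TB$. Neither depends on $\epsilon$. Since there are no conjugate points, $G$ is positive definite on $(0,\epsilon]$. From $B''(0)=0$ we get
\begin{equation}\label{asymp}
B(s)=sI+O(s^3),\qquad G^{-1}(s)=s^{-2}I+O(1).
\end{equation}

\begin{lemma}\label{inverse}
There is an invertible matrix $N$, independent of $s$, such that for $0<s<\epsilon$ the matrix $W(s)$ is invertible and
\begin{equation}\label{Winv}
W(s)^{-1}=N\Big(\int_s^\epsilon G^{-1}(t)\,dt\Big)N^T .
\end{equation}
In Fermi coordinates, $N=B(\epsilon)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{inverse}]
The Wronskian $B^TB'-(B')^TB$ has derivative zero and vanishes at $0$. Hence $B'B^{-1}$ is symmetric. Put $H(t):=\int_s^tG^{-1}$ and $J:=BH$. Then $J(s)=0$, and
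\begin{equation}
J'=B'H+B^{-T},\qquad J''=B''H+\big(B'B^{-1}-(B'B^{-1})^T\big)B^{-T}=-RJ .
\end{equation}
The matrix $H(\epsilon)$ is positive definite. Applying \eqref{hessian} to the columns of $J$ and of $B$, we find
\begin{equation}
S(s)-S(0)=\big(J'J^{-1}-B'B^{-1}\big)(\epsilon)=\big(BHB^T\big)^{-1}(\epsilon).
\end{equation}
The function $d_s-d_0$ has a critical point at $\gamma(\epsilon)$, so its coordinate Hessian there equals its covariant Hessian. Therefore $W(s)=P^T(S(s)-S(0))P$, where $P_{ij}:=\langle E_i,\partial_{y_j}\rangle$ at $\gamma(\epsilon)$. The matrix $P$ is invertible because $\partial_{y_1},\partial_{y_2},\gamma'(\epsilon)$ form a basis, and $P=I$ in Fermi coordinates. Take $N:=P^{-1}B(\epsilon)$.
\end{proof}

By \eqref{asymp}, the integral in \eqref{Winv} is $s^{-1}I+O(1)$. Consequently
\begin{equation}\label{detW}
\det W(s)=(\det N)^{-2}s^2+O(s^3).
\end{equation}

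The second lemma says that corresponding trace-free components of $G^{-1}$ and $R$ vanish to the same order.

\begin{lemma}\label{order}
Let $K\in\mc S$ be trace-free, let $m\ge0$ be an integer, and let $\rho\in\R$. If $\tr(KR(s))=\rho s^m+O(s^{m+1})$, then
\begin{equation}
\tr(KG^{-1}(s))=\frac{2\rho}{(m+2)(m+3)}\,s^m+O(s^{m+1}).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{order}]
A rotation of the frame conjugates $R$, $B$ and $G$ by one constant matrix. After rotating and scaling we may thus assume that $K=K_0$. The two traces are then $R_{12}$ and $-G_{12}/\det G$. The off-diagonal entries of \eqref{defB} read
\begin{equation}
B_{12}''+R_{11}B_{12}=-R_{12}B_{22},\qquad B_{21}''+R_{22}B_{21}=-R_{12}B_{11}.
\end{equation}
By \eqref{asymp}, both right sides are $-\rho s^{m+1}+O(s^{m+2})$. The initial data are zero, so a comparison of Taylor coefficients shows that $B_{12}$ and $B_{21}$ are both
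\begin{equation}
-\frac{\rho}{(m+2)(m+3)}\,s^{m+3}+O(s^{m+4}).
\end{equation}
Now insert this into $G_{12}=B_{11}B_{12}+B_{21}B_{22}$, and use $B_{ii}=s+O(s^3)$ and $\det G=s^4+O(s^6)$.
\end{proof}

\subsection{Counting the relations among the rows}

For $c\in\R$ and $K\in\mc S$, define
\begin{equation}\label{deff}
f_{c,K}:=c\det W+\tr\big(N^{-T}KN^{-1}\adj W\big),\qquad
\adj W=\begin{bmatrix}W_{22}&-W_{12}\\-W_{12}&W_{11}\end{bmatrix}.
\end{equation}
This is a linear combination of $\det W,W_{11},W_{12},W_{22}$, and the map from $(c,K)$ to its four coefficients is a linear isomorphism onto $\R^4$. Since $f_{c,K}(0)=0$, the left kernel of $\fW_k$ is identified with the space of pairs $(c,K)$ such that $f_{c,K}(s)=O(s^{k+1})$.

We have $\adj W=(\det W)W^{-1}$, so Lemma \ref{inverse} gives
\begin{equation}\label{key}
f_{c,K}(s)=\det W(s)\,\Big(c+\int_s^\epsilon\tr(KG^{-1}(t))\,dt\Big),\qquad 0<s<\epsilon .
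\end{equation}
In view of \eqref{detW}, the pair $(c,K)$ lies in the left kernel if and only if
\begin{equation}\label{cond}
c+\int_s^\epsilon\tr(KG^{-1}(t))\,dt=O(s^{k-1}).
\end{equation}
By \eqref{asymp} the left side is $s^{-1}\tr K+O(1)$. So \eqref{cond} forces $\tr K=0$, which makes the integrand bounded. As $k\ge2$, the left side must also tend to zero, which determines $c$:
\begin{equation}\label{cK}
c=c(K):=-\int_0^\epsilon\tr(KG^{-1}(t))\,dt .
\end{equation}
For trace-free $K$ and $c=c(K)$, condition \eqref{cond} becomes
\begin{equation}
\int_0^s\tr(KG^{-1}(t))\,dt=O(s^{k-1}).
\end{equation}
By Lemma \ref{order}, this holds if and only if $\tr(KR(s))=O(s^{k-2})$, that is, if and only if $\tr(KR^{(m)}(0))=0$ for $0\le m\le k-3$.

The left kernel of $\fW_k$ is therefore $\{(c(K),K):K\in\mc V_k^\perp\}$, and
\begin{equation}
\rank\fW_k=4-\dim\mc V_k^\perp=1+\dim\mc V_k .
\end{equation}
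This proves Theorem \ref{formula}, and with it Theorem \ref{main}.

\section{Proof of Theorem \ref{minor}}

Keep the coordinates fixed, and rotate the frame so that $R^{(p)}(0)$ is diagonal. This changes neither $\delta:=\det N=\det B(\epsilon)$ nor the commutator in \eqref{minorformula}, which is skew-symmetric. The hypotheses give
\begin{equation}
R_{11}-R_{22}=\alpha\frac{s^p}{p!}+O(s^{p+1}),\qquad R_{12}=\beta\frac{s^q}{q!}+O(s^{q+1}),
\end{equation}
where $\alpha\beta=[R^{(p)}(0),R^{(q)}(0)]_{12}$. Put $K_1:=\operatorname{diag}(1,-1)$. From \eqref{asymp}, \eqref{detW}, \eqref{key} and Lemma \ref{order} we obtain
\begin{equation}
\begin{aligned}
\delta^2f_{1,0}&=s^2+O(s^3), &
\delta^2f_{c(K_1),K_1}&=-2\alpha\frac{s^{p+3}}{(p+3)!}+O(s^{p+4}),\\
\delta^2f_{0,I}&=2s+O(s^2),\qquad &
\delta^2f_{c(K_0),K_0}&=-2\beta\frac{s^{q+3}}{(q+3)!}+O(s^{q+4}).
\end{aligned}
\end{equation}
Take these functions in the order $f_{1,0},\,f_{0,I},\,f_{c(K_1),K_1},\,f_{c(K_0),K_0}$. Their derivatives at $0$ of orders $1,2,p+3,q+3$ form a matrix that is triangular once its first two rows are exchanged. Its determinant is $-16\,\delta^{-8}\alpha\beta$.

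This number is the desired minor multiplied by the determinant of the coefficients of the four functions with respect to $\det W,W_{11},W_{12},W_{22}$. The map $K\mapsto N^{-T}KN^{-1}$ has determinant $\delta^{-3}$ on $\mc S$. So by \eqref{deff} the determinant of the coefficients is
\begin{equation}
\delta^{-3}\det\begin{bmatrix}1&0&0&0\\0&1&0&1\\c(K_1)&-1&0&1\\c(K_0)&0&-1&0\end{bmatrix}=2\delta^{-3}.
\end{equation}
Hence the minor equals $-8\,\delta^{-5}\alpha\beta$, which is \eqref{minorformula}.

\section{Proof of Theorem \ref{extra}}

\subsection{Proof of the first item}

Suppose that the first row lies in the span of the others. Then for some $K$, all derivatives of $f_{1,K}$ vanish at $0$, and $f_{1,K}\equiv0$ on $(0,\epsilon)$ by analyticity. Divide \eqref{key} by $\det W(s)\ne0$ and let $s\to\epsilon$. The result is $1=0$, a contradiction.

\subsection{Proof of the second item}

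We use the classical construction of the circular sections of a quadric. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $\Ric$ at the given point. In an orthonormal eigenbasis,
\begin{equation}
\Ric(v,v)-\lambda_2|v|^2=(\lambda_3-\lambda_2)v_3^2-(\lambda_2-\lambda_1)v_1^2 .
\end{equation}
The right side is a product of two real linear forms, so it vanishes on some plane $\Pi$. By polarization, $\Ric(v,w)=0$ for all orthogonal $v,w\in\Pi$. Take $\gamma$ with $\gamma'(0)\perp\Pi$. By \eqref{ricci}, we have $r_X(0)=0$ for every $X$. If $X(0)$ is an eigenvector of the symmetric matrix $R'(0)$, then $r_X'(0)=0$ as well. This is \eqref{common} with $k=4$, so $\gamma$ is $3$-exceptional.

\end{document}
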